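\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}

\begin{document}

\title{Integrality of areas in dissections, without valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams and Pommersheim proved that when a trapezoid is cut into triangles, the area spanned by three of its corners is integral over the ring generated by the areas of the pieces, and that for a parallelogram the area of each piece is integral over the ring generated by the remaining areas. We prove both theorems, their deformation-invariant forms, and the monicity of the area polynomial by one short argument.

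The argument exhibits the area in question as an eigenvalue of a matrix whose entries are integer combinations of the other areas. It rests on a parity count and on the description of the radical of an ideal as an intersection of primes. In particular it proves Monsky's Equidissection Theorem without valuations.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the integrality theorems of Abrams and Pommersheim \cite{integrality}. To \emph{dissect} a plane polygon is to write it as a union of finitely many triangles, no two of which share an interior point.

\begin{thm}[\cite{integrality}]\label{thm1}
If $a_1,\dots,a_n$ are the areas of the triangles in a dissection of a trapezoid $\pp\qq\rr\sss$, then the area of $\pp\qq\sss$ is integral over $\Z[a_1,\dots,a_n]$.
\end{thm}

\begin{thm}[\cite{integrality}]\label{thm2}
If $a_1,\dots,a_n$ are the areas of the triangles in a dissection of a parallelogram, then $a_n$ is integral over $\Z[a_1,\dots,a_{n-1}]$.
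\end{thm}

Theorem \ref{thm1} contains Monsky's theorem \cite{monsky} that a dissection of a square into triangles of equal area has an even number of pieces. As in \cite{integrality}, the relations we find are identities between the polynomials that compute the areas, so they persist when the vertices move. They also come in a particular form, namely as characteristic polynomials; see Theorems \ref{trap} and \ref{para}.

The third theorem concerns a \emph{combinatorial triangulation} $T$ of a quadrilateral, that is, an oriented simplicial disk with four boundary vertices. Place the vertices of $T$ in the plane so that the boundary is a parallelogram, and record the signed areas of its $n$ triangles. Up to sign, exactly one irreducible homogeneous polynomial $p_T\in\Z[A_1,\dots,A_n]$ vanishes at all the vectors so obtained \cite{triangles1}. It is called the \emph{area polynomial}. We use this fact only as the definition of $p_T$, and it plays no part in Theorems \ref{thm1} and \ref{thm2}.

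\begin{thm}[\cite{integrality}]\label{thm3}
If $p_T$ has degree $d$, then each of $A_1^d,\dots,A_n^d$ occurs in $p_T$ with coefficient $\pm1$.
\end{thm}

In \cite{integrality}, Theorem \ref{thm1} is deduced from the valuative criterion for integrality, the extension theorem for valuations, Monsky's coloring with its area estimate, and Sperner's Lemma. Theorems \ref{thm2} and \ref{thm3} take considerably more work. One shows that the areas of trapezoidal drawings sweep out a hypersurface, and then determines its equation along a line by analyzing degenerating families of drawings, using the Elastic Lemma and the Bubble Corollary of \cite{encyclopedia}.

Our route is as follows. Move the vertices to arbitrary points of a projective plane over any field, keeping the corners in standard position. By a parity count, some nondegenerate triangle has a vertex at the point occupied by $\pp$. Hence the determinants of the triangles have no common zero, and eliminating the coordinates gives Theorem \ref{thm1}. For a parallelogram the count works at all four corners, whereas a triangle has only three vertices. So any one determinant can be left out, and the same elimination gives Theorems \ref{thm2} and \ref{thm3}.

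The tools are classical. The parity count is Sperner's, applied to the coloring of a projective plane by a point, the rest of a line through it, and everything else. This is Monsky's coloring for the trivial valuation; the relation between such colorings and valuations was worked out by Hales and Straus \cite{halesstraus}. The elimination step combines a standard proof of the main theorem of elimination theory with the determinant trick \cite[Proposition 2.4]{am}. Frolov \cite{frolov} lets the vertices of a triangulation range over $\Pj^2(\C)$ in order to prove a finiteness theorem. Adding flat triangles to a dissection is a familiar device \cite{generalized,rudenko,krachun}. Finally, for primes above $2$, results of Rudenko \cite{rudenko} over $\mathbb{Q}$ and of Krachun \cite{krachun} over number fields imply that at least two triangles in a dissected parallelogram have area of least valuation, which is a relative of our four-corner argument. What we believe to be new is that argument, which works in every characteristic, and the use of elimination in place of valuations.

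\section{Parity and Elimination}

We need very little from the combinatorics of a triangulation. A \emph{triangle system} consists of a finite set $V$ of vertices, four distinct \emph{corners} $\pp,\qq,\rr,\sss\in V$, and a list $\Delta_1,\dots,\Delta_n$ of ordered triples of distinct vertices, subject to one condition: the unordered pairs contained in an odd number of the $\Delta_i$ are exactly $\pp\qq$, $\qq\rr$, $\rr\sss$ and $\sss\pp$. Every combinatorial triangulation is a triangle system. The condition is unaffected by renaming the corners cyclically.

\begin{lem}\label{parity}
Let $k$ be a field, and let $\rho:V\to\Pj^2(k)$ be any map on the vertices of a triangle system. Suppose that $\rho(\pp),\rho(\qq),\rho(\sss)$ are not collinear and that $\rho(\rr)\ne\rho(\pp)$. Then $\rho$ sends some $\Delta_i$ to three noncollinear points, one of which is $\rho(\pp)$.
\end{lem}

\begin{proof}
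Put $P=\rho(\pp)$, and let $\ell$ be the line through $P$ and $\rho(\qq)$. Mark a pair of vertices if one of them maps to $P$ and the other into $\ell\setminus\{P\}$. Among $\pp\qq,\qq\rr,\rr\sss,\sss\pp$ only the first is marked. Summing over all triples, we see that some $\Delta_i$ contains an odd number of marked pairs. This triple has a vertex at $P$ and another on $\ell\setminus\{P\}$. Its third vertex is off $\ell$, since otherwise it would contain exactly two marked pairs.
\end{proof}

Now give each vertex $v$ a block of three variables $x_v,y_v,z_v$, and let $R$ be the polynomial ring over $\Z$ in all of these variables.

\begin{lem}\label{elim}
Let $F_1,\dots,F_m\in R$ be homogeneous in each block, and suppose that for every field $k$ they have no common zero in $\Pj^2(k)^V$. Then there are square integer matrices $C_1,\dots,C_m$, of a common size $N\ge1$, such that $1$ is an eigenvalue of $\sum_i F_i(\xi)C_i$ at every complex point $\xi$ whose coordinates $z_v$ all equal $1$.
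\end{lem}

\begin{proof}
Let $J$ be the product of the ideals $(x_v,y_v,z_v)$, $v\in V$. A prime ideal $\mathfrak P$ containing all the $F_i$ must contain a whole block, since otherwise the images of the variables would give a common zero over the fraction field of $R/\mathfrak P$. So $\mathfrak P\supseteq J$. The radical of an ideal is the intersection of the primes containing it \cite[Proposition 1.14]{am}, and $J$ is finitely generated. Hence $J^e\subseteq(F_1,\dots,F_m)$ for some $e\ge 1$.

Let $\mu_1,\dots,\mu_N$ be the monomials that have degree $e$ in every block. They lie in $J^e$, so we can write
\[
\mu_j=\sum_i F_i\,G_{ij},\qquad G_{ij}\in R .
\]
Keeping only the part of this equation of degree $e$ in every block, we may assume that $G_{ij}$ has degree at most $e$ in every block. Once all $z_v$ are set to $1$, each monomial of $G_{ij}$ agrees with one of $\mu_1,\dots,\mu_N$. The column vector $\mu=(\mu_j)$ therefore satisfies
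\[
\mu(\xi)=\sum_i F_i(\xi)\,C_i\,\mu(\xi)
\]
for integer matrices $C_i$ that do not depend on $\xi$. Finally $\mu(\xi)\neq0$, because its entry $\prod_v z_v^e$ equals $1$.
\end{proof}

\section{Eigenvalues for Trapezoids}

We first prove the deformation-invariant form of Theorem \ref{thm1}, and then specialize it to dissections.

A \emph{drawing} of a triangle system is a map $\rho:V\to\C^2$ such that
\[
\rho(\rr)=\rho(\sss)+t\,(\rho(\qq)-\rho(\pp))
\]
for some $t\in\C$. Write $a_i$ for the signed area of $\Delta_i$ and $u$ for the signed area of $\pp\qq\sss$. These are polynomials in $t$ and the coordinates of the vertices other than $\rr$.

\begin{thm}\label{trap}
For every triangle system there are square integer matrices $C_1,\dots,C_n$ such that
\[
\det\Bigl(uI-\sum_{i=1}^n a_iC_i\Bigr)=0
\]
for all drawings. In particular, the polynomial $u$ is integral over the ring $\Z[a_1,\dots,a_n]$.
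\end{thm}

The relation is homogeneous, so it holds equally for doubled areas. Thus this statement includes Theorem 1+ of \cite{integrality}.

\begin{proof}
Let $D_i\in R$ be the determinant whose rows are $(x_v,y_v,z_v)$ for the three vertices $v$ of $\Delta_i$. Consider also the linear forms
\begin{equation}\label{forms}
x_\pp,\quad y_\pp,\qquad x_\qq-z_\qq,\quad y_\qq,\qquad x_\sss,\quad y_\sss-z_\sss,\qquad y_\rr-z_\rr .
\end{equation}
A common zero of these forms in $\Pj^2(k)^V$ places $\pp,\qq,\sss$ at $[0:0:1]$, $[1:0:1]$, $[0:1:1]$, and places $\rr$ on the line $y=z$, which misses $[0:0:1]$. By Lemma \ref{parity}, some $D_i$ is nonzero there. So Lemma \ref{elim} applies to $D_1,\dots,D_n$ together with the forms \eqref{forms}. Let $C_i$ be the matrix it attaches to $D_i$.

Given a drawing with $u\ne0$, apply the affine map that sends the images of $\pp,\qq,\rr,\sss$ to $(0,0)$, $(1,0)$, $(t,1)$, $(0,1)$. Let $\xi$ consist of the new coordinates of the vertices, with all $z_v=1$. The forms \eqref{forms} vanish at $\xi$. Moreover $D_i(\xi)=a_i/u$, because affine maps preserve ratios of signed areas and $\pp\qq\sss$ now has determinant $1$. Hence $1$ is an eigenvalue of $\sum_i(a_i/u)C_i$. This proves the identity whenever $u\ne0$. Since $u$ is a nonzero polynomial, the identity holds everywhere.
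\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Exchanging the names $\qq$ and $\sss$ if necessary, we may assume that $\pp\qq$ is parallel to $\sss\rr$. By Theorem \ref{trap}, it suffices to turn the dissection into a triangle system by adding triples of area zero.

Let $V$ be the set of vertices of the $n$ triangles. Consider the $3n+4$ sides of the triangles and of the trapezoid. If the points of $V$ along one of these sides are $v_0,\dots,v_h$, in order, add the triples $(v_0,v_j,v_{j+1})$ for $0<j<h$. Counted modulo $2$, the pairs in these triples add up to the side $v_0v_h$ plus its pieces $v_0v_1,\dots,v_{h-1}v_h$. Each piece lies in exactly two of the $3n+4$ sides, because it separates a triangle from another triangle or from the exterior. So the pieces cancel, and the added triples together contribute the sum of the $3n+4$ sides. The original triangles cancel $3n$ of these, leaving $\pp\qq,\qq\rr,\rr\sss,\sss\pp$.
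\end{proof}

\begin{cor}[Monsky \cite{monsky}]
If a square is dissected into $n$ triangles of equal area, then $n$ is even.
\end{cor}

\begin{proof}
Scale so that each triangle has area $1$. By Theorem \ref{thm1}, the rational number $n/2$ is integral over $\Z$, so it is an integer.
\end{proof}

\section{Eigenvalues for Parallelograms}

Call a drawing with $t=1$ a \emph{parallelogram drawing}. For these, one triangle can be omitted from Theorem \ref{trap}.

\begin{thm}\label{para}
For every triangle system there are square integer matrices $C_1,\dots,C_{n-1}$ such that
\[
\det\Bigl(uI-\sum_{i=1}^{n-1} a_iC_i\Bigr)=0
\]
for all parallelogram drawings.
\end{thm}

\begin{proof}
Add $x_\rr-z_\rr$ to the list \eqref{forms}. A common zero of the eight forms in $\Pj^2(k)^V$ places the corners at
\[
[0:0:1],\quad [1:0:1],\quad [1:1:1],\quad [0:1:1].
\]
Any three of these points have determinant $\pm1$, so the hypotheses of Lemma \ref{parity} hold at each corner, whatever the field. One of the four points is not occupied by any of the three vertices of $\Delta_n$. Applying the lemma at that corner gives an $i\ne n$ with $D_i\ne0$.

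Thus Lemma \ref{elim} applies to $D_1,\dots,D_{n-1}$ together with the eight forms. The second paragraph of the proof of Theorem \ref{trap} now goes through with $t=1$, since the new form also vanishes at $\xi$.
\end{proof}

Using these matrices, define
\[
f(A_1,\dots,A_n)=\det\Bigl((A_1+\dots+A_n)I-2\sum_{i=1}^{n-1}A_iC_i\Bigr).
\]
This is a homogeneous integer polynomial with $f(0,\dots,0,1)=1$, so it is monic in $A_n$. By Theorem \ref{para}, we have $f(a_1,\dots,a_n)=0$ for every parallelogram drawing in which $a_1+\dots+a_n=2u$. Both remaining theorems follow from this.

\begin{proof}[Proof of Theorem \ref{thm3}]
Orient the triangles of $T$ compatibly with the boundary $\pp\qq\rr\sss$. When their signed areas are added by the shoelace formula, the interior edges cancel, so $a_1+\dots+a_n=2u$ for every parallelogram drawing. Hence $f(a_1,\dots,a_n)$ vanishes identically on the vector space of these drawings. Polynomial functions on a vector space form a domain, so some irreducible factor of $f$ in $\Z[A_1,\dots,A_n]$ has the same property. That factor is homogeneous, and is therefore $\pm p_T$. The coefficient of $A_n^d$ in $p_T$ is $p_T(0,\dots,0,1)$, which divides $f(0,\dots,0,1)=1$. Any triangle can be listed last, so the theorem follows.
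\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Orient the parallelogram and the triangles counterclockwise. Add triples of area zero as in the proof of Theorem \ref{thm1}, and put them at the start of the list. The areas sum to $2u$, so the polynomial $f$ of this system satisfies $f(0,\dots,0,a_1,\dots,a_n)=0$. This is a monic equation for $a_n$ over $\Z[a_1,\dots,a_{n-1}]$.
\end{proof}

\begin{remark}
Modulo $2$, the polynomial $f$ is visibly a power of $A_1+\dots+A_n$, and hence so is its factor $p_T$. This recovers the congruence for $p_T$ proved in \cite{generalized}.
\end{remark}

\begin{example*}
The matrices supplied by Lemma \ref{elim} are large, but small ones can sometimes be found by hand. Let $T$ have one interior vertex $v$ and triangles $\pp\qq v$, $\qq\rr v$, $\rr\sss v$, $\sss\pp v$. With the corners at $(0,0)$, $(1,0)$, $(t,1)$, $(0,1)$ and $v$ at $(x,y)$, we have
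\[
D_1=y,\qquad D_2=1-x-y+ty,\qquad D_3=t(1-y),\qquad D_4=x .
\]
Since $D_i=a_i/u$, it follows that
\[
\begin{pmatrix} a_1+a_2+a_4 & -a_1\\ a_3 & a_1\end{pmatrix}
\begin{pmatrix}1\\ t\end{pmatrix}
=u\begin{pmatrix}1\\ t\end{pmatrix}.
\]
The characteristic equation is
\[
u^2-(2a_1+a_2+a_4)u+a_1(a_1+a_2+a_3+a_4)=0,
\]
which is the relation $z_{T_1}$ of \cite{integrality}, written there in the variable $U=-u$. When $t=1$, the second row reads $u=a_1+a_3$. So Theorem \ref{para} holds with $1\times1$ matrices, and $f=-A_1+A_2-A_3+A_4$ is the area polynomial itself.
\end{example*}

\end{document}
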